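# Capacity of the Gaussian Carbon-Copy Dirty-Paper Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the carbon-copy dirty-paper channel, a transmitter sends one message to several receivers. Each receiver suffers its own Gaussian interference, which only the transmitter knows. The capacity has been open since the work of Khisti, Erez, Lapidoth and Wornell, and the best results known to us locate it within a constant number of bits. We determine it exactly, at every power, in two settings: two receivers with an arbitrary interference covariance, and any number of multiple-antenna receivers with exchangeable interference. As in the original problem, the receivers have equal channel gains and noise levels. One common dirty-paper layer followed by a time-shared one is optimal. The converses adapt a genie-aided technique that Nam developed for the $K$-user interference channel. The main new tool is a sharp Gaussian entropy inequality in which one marginal enters with a reversed sign.

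## I. Introduction

Costa [1] showed that Gaussian interference known noncausally to the transmitter costs nothing in capacity. His code, an instance of Gel'fand–Pinsker coding [2], is tailored to one interference sequence. In multicast, a single transmitted sequence must serve receivers that see different interference sequences. The same difficulty arises with one receiver when the transmitter knows the interfering signal but not the gain with which it arrives. How much of Costa's gain survives is the question known as *carbon copying onto dirty paper* [3], or the compound dirty-paper problem.

### A. Prior Works

Mitran, Devroye and Tarokh [4] gave upper and lower bounds for compound channels with side information at the transmitter. Khisti, Erez, Lapidoth and Wornell [3] studied the Gaussian multicast problem. For two receivers with independent states of equal power, they proposed a superposition of dirty-paper codes. They proved its optimality in the limit of high signal power, and the optimality of time sharing in the limit of strong interference.

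Piantanida and Shamai [5] and Nair, El Gamal and Chia [6] developed inner bounds that combine superposition and Marton coding. Khina and Erez [7] studied the effect of an imprecisely known gain. Rini and Shamai [8] determined the capacity to within a constant number of bits, both for any number of receivers with i.i.d. states and for two receivers whose states are scaled copies of one sequence. To our knowledge, the exact capacity has remained open even for two receivers with independent states of equal power.

Our method comes from a different problem. To bound the sum capacity of the $K$-user Gaussian interference channel, Nam [9] uses noisy interference signals as genies, so that arbitrary interference is exchanged for Gaussian noise. He averages over several genies and arranges the resulting non-Gaussian entropies in a chain of pairs with opposite signs. Channels with states are not considered in [9].

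### B. Contributions

We carry this plan over to the carbon-copy channel and obtain the following.

1. We find the capacity for two receivers and *every* covariance of the two states (Theorem 2). This covers independent states of unequal powers, correlated states, and scaled copies of one state.
2. We show that a single Gaussian Gel'fand–Pinsker codebook is optimal when the difference of the two states is no stronger than the noise (Corollary 1). This remains true for any number of receivers whose states lie between the two.
3. We find the capacity for $K$ multiple-antenna receivers with exchangeable states (Theorem 3), in closed form for single antennas (Corollary 2). In particular, the scheme of [3] is optimal at all signal and interference powers.

The coding scheme is essentially that of [3], [5], [6]. The converses are new. For item 1 we prove a change-of-interference lemma that works in both directions at a cost linear in a relative entropy (Lemma 1). It yields a sharp inequality of Brascamp–Lieb type with a negative exponent (Theorem 1).

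### C. The Organization of the Paper

Section II gives the model and the inner bound. Section III treats two receivers, and Section IV treats $K$ receivers. Section V concludes. Three proofs are deferred to the appendices.

*Notations*: All variables are real and logarithms are natural. We write $u\cdot v$ for the inner product, $|u|$ for the Euclidean norm, and $\preceq$ for the semidefinite order. A *block* is a random vector in $\mathbb R^n$, and a *standard* block has law $\mathcal N(0,I_n)$.

## II. Channel Model

The $K$-receiver carbon-copy channel is

$$Y_k=HX+S_k+Z_k,\qquad k=1,\dots,K. \tag{1}$$

The states $S_1,\dots,S_K$ are zero-mean and jointly Gaussian, and $S$ denotes their collection. The noises $Z_k\sim\mathcal N(0,I)$ are independent of $S$. States and noises are i.i.d. over time. In Section III all signals are scalar and $H=1$. In Section IV they are vectors and $H$ is any fixed matrix.

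A message $M$, uniform on $\lceil e^{nR}\rceil$ values, is independent of the states and noises. The encoder maps $(M,S^n)$ to $X^n$, subject to $\mathbb E|X^n|^2\le nP$ with $P>0$. Receiver $k$ estimates $M$ from $Y_k^n$. The capacity $C$ is the supremum of the rates at which all $K$ error probabilities can be made to vanish. It does not depend on the correlation among the noises, which we may therefore choose.

**Proposition 1.** *Let $(U,X,S)$ be jointly Gaussian and independent of the noises, with $\mathbb E|X|^2\le P$ and $I(U;S)<\infty$. Let $\tau_k\ge0$ and $\sum_k\tau_k=1$. Then*

$$C\ge\min_k\big\{I(U;Y_k)-I(U;S)+\tau_k\,I(X;Y_k|U,S)\big\}. \tag{2}$$

*Proof:* See Appendix A. ∎

Here $U$ is a layer used by all receivers. The remaining power is dirty-paper coded for receiver $k$ during a fraction $\tau_k$ of the time.

## III. Two-Receiver Carbon-Copy Channel

Given the message, the input is an arbitrary function of the states. A converse must therefore bound from below the entropies of two non-Gaussian outputs. We first develop the inequality that does this.

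### A. Change-of-Interference Bounds

Let $\xi=(\xi_1,\dots,\xi_d)$ be blocks with finite second moments and an arbitrary joint law. We compare this law with a *reference law*, under which the $\xi_i$ are independent standard blocks. For $\mu\in\mathbb R^d$, write $\mu\cdot\xi=\sum_i\mu_i\xi_i$. Matrices act on $\xi$ in the same way. The letter $G$ denotes auxiliary standard blocks, independent of each other and of $\xi$ under both laws.

Let $V$ be a linear function of $\xi$ and the auxiliary blocks. We write $D(V)$ for the relative entropy of its actual law with respect to its reference law, and $D(V|W)$ for the conditional version. We assume $D(\xi)<\infty$. Besides the chain rule and data processing, we use one consequence of convexity:

$$D(V|W)\le D(V|W,W')\quad\text{if $V$ is independent of $(W,W')$ under the reference law.} \tag{3}$$

**Lemma 1.** *Let $A=\nu\cdot\xi$ and $B=e\cdot\xi$, where $|e|=1$ and $\nu\cdot e=0$. For all $x\in\mathbb R$ and $v\ge0$,*

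$$(x^2-v)\Big[D(A+xB)-D(A+\sqrt v\,G)\Big]\le x^2\,D(B|A). \tag{4}$$

*Proof:* See Appendix B. ∎

**Remark 1.** The lemma exchanges the arbitrary interference $xB$, which may depend on $A$, for Gaussian noise. Weaker noise gives an upper bound on $D(A+xB)$ and stronger noise gives a lower bound. The exchange thus applies to entropies of either sign. Polyanskiy and Wu [10] also replace interference by Gaussian noise, with an error of the order of the square root of a relative entropy. For an exact capacity result we need the linear cost in (4).

The next lemma has the form of time sharing between a coarse observation $O$ and a finer observation $(O,V)$.

**Lemma 2.** *Let the blocks $O$ and $V$ be independent under the reference law, where $V$ has reference law $\mathcal N(0,rI_n)$. For $\lambda\in[0,1]$ and a fresh block $G$,*

$$D\big(O+\lambda V+\sqrt{\lambda(1-\lambda)r}\,G\big)\le(1-\lambda)D(O)+\lambda D(O,V). \tag{5}$$

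*Proof:* The case $r=0$ is trivial. Otherwise, the left side is at most
$$D(O)+D\big(\sqrt\lambda\,V+\sqrt{(1-\lambda)r}\,G\,\big|\,O\big).$$
The entropy power inequality in Lieb's form [11] gives
$$h\big(\sqrt\lambda\,V+\sqrt{(1-\lambda)r}\,G\,\big|\,O\big)\ge\lambda h(V|O)+(1-\lambda)h(\sqrt r\,G).$$
Second moments combine with the same weights, so the conditional relative entropy above is at most $\lambda D(V|O)$. ∎

### B. Genie-Aided Entropy Inequality

**Theorem 1.** *Let $y_1,y_2\in\mathbb R^d$ be unit vectors and let $\Pi$ be an orthogonal projector. Let $a_1,a_2\in[0,1]$ and $c=a_1+a_2-1\ge0$. If*

$$a_1y_1y_1^T+a_2y_2y_2^T\preceq I+c\,\Pi, \tag{6}$$

*then, for every $n$ and every law of $\xi$ as above,*

$$a_1D(y_1\cdot\xi)+a_2D(y_2\cdot\xi)\le D(\xi)+c\,D(\Pi\xi). \tag{7}$$

*Proof:* If $c=0$, then (7) follows from data processing. If $y_1\cdot y_2=0$, it follows from the chain rule and (3). We exclude both cases, so that $a_1,a_2>0$.

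*Step 1: A noisy genie makes (6) singular.* Let $L$ be the left side of (6).

Suppose first that $L\preceq I$. Replace $\Pi$ by $0$, divide $a_1,a_2$ by the largest eigenvalue of $L$, and redefine $c$ accordingly. The new weights are still at most $1$, and the new claim implies the old one.

Suppose next that $L\not\preceq I$. Append to $\xi$ a tuple $\tilde\xi$ of $d$ independent standard blocks, which leaves $D(\xi)$ unchanged. Replace $\Pi\xi$ by its noisy version $\Pi(\xi\cos\varphi+\tilde\xi\sin\varphi)$. This replaces $\Pi$ by the projector onto
$$\{(z\cos\varphi,\,z\sin\varphi):z\in\operatorname{range}\Pi\},$$
and it can only decrease the right side of (7). Condition (6) holds at $\varphi=0$ and fails at $\varphi=\pi/2$. We take the largest $\varphi\in[0,\pi/2]$ at which it holds.

In both cases we may now assume that $I+c\Pi-L$ has a unit null vector $m$. Put $\mu_0=\Pi m$ and $\mu_k=(y_k\cdot m)y_k$ for $k=1,2$. Then

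$$m+c\mu_0=a_1\mu_1+a_2\mu_2,\qquad |\mu_k|^2=\mu_k\cdot m\quad(k=0,1,2). \tag{8}$$

If $\mu_2=0$, then $1+c|\mu_0|^2=a_1(y_1\cdot m)^2$. This forces $m=\pm y_1$ and $y_1\cdot y_2=0$, which was excluded. Hence $\mu_2\ne0$, and likewise $\mu_1\neq0$. Since $\mu_0\cdot\xi$ is a function of $\Pi\xi$, it suffices to prove

$$a_1D(\mu_1\cdot\xi)+a_2D(\mu_2\cdot\xi)-c\,D(\mu_0\cdot\xi)\le D(\xi). \tag{9}$$

*Step 2: Choice of the interfering direction.* Let $\delta_k=\mu_k-m$, so that $|\delta_k|^2=-\delta_k\cdot m$. Equation (8) and its inner product with $m$ give

$$a_1\delta_1+a_2\delta_2=c\,\delta_0,\qquad a_1|\delta_1|^2+a_2|\delta_2|^2=c\,|\delta_0|^2 .$$

Squaring the first identity and using the second yields

$$2a_1a_2\,\delta_1\cdot\delta_2=-a_1(1-a_2)|\delta_1|^2-a_2(1-a_1)|\delta_2|^2\le0 .$$

The two identities also give $\sum_{k=1}^2a_k\,\delta_k\cdot(\delta_k-\delta_0)=0$. After relabeling, we may assume $\delta_1\cdot(\delta_1-\delta_0)\le0$.

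Let $p=|\delta_1|$ and $e=-\delta_1/p$, with $e=0$ if $p=0$. Then $m=\mu_1+pe$ and $\mu_1\cdot e=0$. For $k=0,2$, put $x_k=\mu_k\cdot e$ and $\nu_k=\mu_k-x_ke$. We have $x_2-p=\delta_2\cdot e$ and $x_0=(\delta_0-\delta_1)\cdot e$, so the two sign conditions say that

$$x_2\ge p,\qquad x_0\le0. \tag{10}$$

The components of (8) along $e$ and orthogonal to $e$ are

$$a_2x_2-cx_0=p,\qquad a_2\nu_2=(1-a_1)\mu_1+c\,\nu_0. \tag{11}$$

*Step 3: Change of interference.* Let $\xi'=(I-ee^T)\xi$ and $\mathcal E=D(e\cdot\xi\,|\,\xi')$, so that $D(\xi)=D(\xi')+\mathcal E$. For $k=0,2$, define

$$O_k=\nu_k\cdot\xi+\sqrt{v_k}\,G_k,\qquad v_k=x_k(x_k-p).$$

By (10), $v_k\ge0$. The reference variance of $O_k$ per letter is
$$|\nu_k|^2+v_k=|\mu_k|^2-x_kp=\nu_k\cdot m=\nu_k\cdot\mu_1 .$$

Lemma 1 and (3) give $x_kp\,[D(\mu_k\cdot\xi)-D(O_k)]\le x_k^2\mathcal E$. If $p>0$, the signs in (10) turn this into

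$$D(\mu_2\cdot\xi)\le D(O_2)+\frac{x_2}{p}\mathcal E,\qquad D(O_0)\le D(\mu_0\cdot\xi)-\frac{x_0}{p}\mathcal E .$$

The second bound is an identity when $x_0=0$. By the first equation in (11),

$$a_2D(\mu_2\cdot\xi)-c\,D(\mu_0\cdot\xi)\le a_2D(O_2)-c\,D(O_0)+\mathcal E. \tag{12}$$

If $p=0$, then $O_k=\mu_k\cdot\xi$ and (12) is trivial.

*Step 4: Closing the chain.* Let $V=\mu_1\cdot\xi-O_0$. Under the reference law, $V$ is uncorrelated with $O_0$, hence independent of it, and has variance $r=|\mu_1|^2-\nu_0\cdot\mu_1$. Take $\lambda=(1-a_1)/a_2$, so that $1-\lambda=c/a_2$.

By (11), the block $O_0+\lambda V+\sqrt{\lambda(1-\lambda)r}\,G$ equals $\nu_2\cdot\xi$ plus independent white Gaussian noise. Its reference variance is $\nu_0\cdot\mu_1+\lambda r=\nu_2\cdot\mu_1$. It is therefore distributed as $O_2$ under both laws. The pair $(O_0,V)$ is a function of $(\xi',G_0)$, so Lemma 2 gives

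$$a_2D(O_2)-c\,D(O_0)\le(1-a_1)D(\xi'). \tag{13}$$

Finally, $\mu_1\cdot\xi$ is a function of $\xi'$, so $a_1D(\mu_1\cdot\xi)\le a_1D(\xi')$. Adding this to (12) and (13) proves (9). ∎

**Remark 2.** Translating the reference law shows that (6) is also necessary for (7). For $\Pi=0$, the theorem is the entropy form of Gaussian hypercontractivity; see [12]. The new feature is that the left side of (6) may exceed $I$, with the excess charged to a third marginal. In our application that marginal is the state, whose law the encoder cannot change.

### C. Capacity for an Arbitrary State Covariance

Let $\ell$ be the rank of the covariance matrix of $(S_1,S_2)$. We ignore the trivial case $\ell=0$. We may write $S_k=b_k\cdot S$ with $S\sim\mathcal N(0,I_\ell)$. Put $g_k=(b_k,1)\in\mathbb R^{\ell+1}$.

Let $\mathcal K$ be the set of symmetric $(\ell+1)\times(\ell+1)$ matrices whose leading $\ell\times\ell$ block is $I_\ell$ and whose last diagonal entry is at most $1+P$. For a matrix $\Gamma$, let $\Gamma_S$ denote its leading $\ell\times\ell$ block. Define

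$$r_0=\frac12\log\frac{\det\Gamma}{\det\Gamma_S},\qquad r_k=\frac12\log\frac{g_k^T\Sigma g_k}{g_k^T\Gamma g_k}+\frac12\log\det\Gamma_S\quad(k=1,2). \tag{14}$$

One should think of $\Sigma$ as the covariance of $(S,X+Z)$, and of $\Gamma$ as its conditional covariance given the common layer.

**Theorem 2.** *For every $P>0$ and every state covariance, the capacity of the two-receiver channel is*

$$C=\max\ \min\Big\{r_0+r_1,\ \ r_0+r_2,\ \ \tfrac12(r_0+r_1+r_2)\Big\}, \tag{15}$$

*where the maximum is over $\Sigma\in\mathcal K$ and $0\prec\Gamma\preceq\Sigma$ with $r_0\ge0$.*

*Proof:* Take $Z_1=Z_2=Z$ and put $\zeta=(S,X+Z)$, so that $Y_k=g_k\cdot\zeta$.

*Achievability.* Let $(\Sigma,\Gamma)$ be feasible. The condition $r_0\ge0$ says that $\Gamma_0=\Gamma-\operatorname{diag}(0,\dots,0,1)\succeq0$. Let $(S,X)=U+U'$, with independent $U\sim\mathcal N(0,\Sigma-\Gamma)$ and $U'\sim\mathcal N(0,\Gamma_0)$. Then $S$ has the correct law, $\mathbb EX^2\le P$, and
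$$I(U;Y_k)-I(U;S)=r_k,\qquad I(X;Y_k|U,S)=r_0 .$$
Maximizing (2) over $(\tau_1,\tau_2)$ gives the minimum in (15).

*Optimality conditions.* The feasible set is bounded, and on it $g_k^T\Gamma g_k\ge1$ and $\det\Gamma\ge\det\Gamma_S$. The objective is at most a constant plus $\frac12\log\det\Gamma_S$. Its superlevel sets are therefore compact, and a maximizer $(\Sigma,\Gamma)$ exists. Call its value $R^*$.

The feasible set is convex, since $r_0\ge0$ is the linear matrix inequality $\Gamma_0\succeq0$. The point $\Gamma=\operatorname{diag}(I_\ell/2,\,1+P/3)$, $\Sigma=\operatorname{diag}(I_\ell,\,1+2P/3)$ is strictly feasible. The objective is a minimum of three smooth functions. Hence the Karush–Kuhn–Tucker (KKT) conditions are necessary at the maximizer. No concavity is needed for this.

Let $\pi_1,\pi_2,\pi_3\ge0$ be the multipliers of the three terms in (15). They sum to $1$ and vanish on inactive terms. Let $\eta\ge0$ be the multiplier of $r_0\ge0$, so that $\eta r_0=0$. Let $\Lambda/2\succeq0$ be the multiplier of $\Gamma\preceq\Sigma$. Put
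$$w_k=\pi_k+\pi_3/2,\qquad \theta=\pi_1+\pi_2+\pi_3/2+\eta .$$
Then

$$w_1+w_2=1,\qquad\theta\ge\max(w_1,w_2),\qquad R^*=w_1r_1+w_2r_2+\theta r_0. \tag{16}$$

Stationarity in $\Gamma$ and complementary slackness give

$$\Lambda=\theta\,\Gamma^{-1}+(1-\theta)\operatorname{diag}(\Gamma_S^{-1},0)-\sum_kw_k\frac{g_kg_k^T}{g_k^T\Gamma g_k}\succeq0,\qquad\Lambda(\Sigma-\Gamma)=0. \tag{17}$$

With $\Psi=\sum_kw_k\,g_kg_k^T/(g_k^T\Sigma g_k)$, stationarity in $\Sigma$ gives

$$\operatorname{tr}\big[(\Psi+\Lambda)(\hat\Sigma-\Sigma)\big]\le0\quad\text{for all }\hat\Sigma\in\mathcal K. \tag{18}$$

*Converse.* Take any code of length $n$, and let $\hat\Sigma=\frac1n\sum_{i=1}^n\mathbb E[\zeta_i\zeta_i^T]$, where $i$ indexes time. Then $\hat\Sigma\in\mathcal K$. Define
$$\xi=\Gamma^{-1/2}\zeta^n,\qquad y_k=\frac{\Gamma^{1/2}g_k}{|\Gamma^{1/2}g_k|},\qquad \Pi=\Gamma^{1/2}\operatorname{diag}(\Gamma_S^{-1},0)\,\Gamma^{1/2}.$$
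The matrix $\Pi$ is an orthogonal projector. The variables $y_k\cdot\xi$ and $\Pi\xi$ are one-to-one linear images of $Y_k^n$ and $S^n$. By (17),

$$\tilde\Lambda:=\Gamma^{1/2}\Lambda\Gamma^{1/2}=\theta I+(1-\theta)\Pi-\sum_kw_ky_ky_k^T\succeq0. \tag{19}$$

Take the actual law of $\xi$ to be its law given a value of $M$. Its relative entropy is finite, because $S^n$ is Gaussian given $M$ and $Z^n$ is independent Gaussian noise. We claim that

$$w_1D(Y_1^n)+w_2D(Y_2^n)\le\theta D(\zeta^n)+(1-\theta)D(S^n). \tag{20}$$

If $\theta\le1$, this is Theorem 1 with $a_k=w_k/\theta$ and $c=(1-\theta)/\theta$. Its hypotheses follow from (16) and (19). If $\theta>1$, the left side of (20) is at most $D(\zeta^n)$ and the right side is at least $D(\zeta^n)$.

For $V\in\{\zeta,S,Y_1,Y_2\}$, let the subscript $V$ denote the second-moment matrix induced on $V$. The average of $D(V^n)$ over $M$ is

$$-h(V^n|M)+\frac n2\log\det(2\pi e\,\Gamma_V)+\frac n2\operatorname{tr}\big[\Gamma_V^{-1}(\hat\Sigma_V-\Gamma_V)\big].$$

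Moreover, $h(S^n|M)=h(S^n)$ and $h(\zeta^n|M)\ge h(S^n)+h(Z^n)$. Averaging (20) therefore gives

$$-\frac1n\sum_kw_kh(Y_k^n|M)\le-\sum_k\frac{w_k}2\log(2\pi e\,g_k^T\Gamma g_k)+\frac12\log\det\Gamma_S+\theta r_0+\frac12\operatorname{tr}\big[\Lambda(\hat\Sigma-\Gamma)\big]. \tag{21}$$

The Gaussian maximum-entropy bound and the concavity of the logarithm give

$$\frac1n\sum_kw_kh(Y_k^n)\le\sum_k\frac{w_k}2\log(2\pi e\,g_k^T\Sigma g_k)+\frac12\operatorname{tr}\big[\Psi(\hat\Sigma-\Sigma)\big]. \tag{22}$$

By (17) and (18), the two trace terms have a nonpositive sum. Adding (21) and (22) and using (16), we obtain

$$\frac1n\sum_kw_kI(M;Y_k^n)\le w_1r_1+w_2r_2+\theta r_0=R^*. \tag{23}$$

Fano's inequality now gives $C\le R^*$. ∎

**Remark 3.** The converse uses only (16)–(18). Hence every KKT point of (15) is a global maximizer, and its multipliers certify the capacity. The theorem also shows that neither non-Gaussian auxiliaries nor time sharing between different common layers can increase the rate.

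### D. Small Mismatch Between the States

**Corollary 1.** *If $\operatorname{Var}(S_1-S_2)\le1$, then*

$$C=\max\ \min_{k=1,2}\big\{I(U;Y_k)-I(U;S)\big\}, \tag{24}$$

*where the maximum is over jointly Gaussian $(U,X,S)$ with scalar $U$ and $\mathbb EX^2\le P$. The capacity is unchanged by adding any finite number of receivers whose states are convex combinations of $S_1$ and $S_2$.*

*Proof:* See Appendix C. ∎

For example, let $Y=X+\beta S+Z$, where the transmitter knows only that $\beta$ lies in a finite set with extreme values $\beta_1,\beta_2$. Then (24) is the capacity whenever $(\beta_1-\beta_2)^2\operatorname{Var}(S)\le1$.

## IV. $K$-Receiver Carbon-Copy Channel

### A. Symmetric Case

Now let $K\ge2$, let the signals be vectors, and let $S_1,\dots,S_K$ be exchangeable. This includes i.i.d. states. Define

$$Q=\tfrac12\operatorname{Cov}(S_1-S_2),\qquad Q_0=\tfrac{K-1}{K}\,Q,\qquad\bar S=\tfrac1K\textstyle\sum_kS_k .$$

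Call a family of $K$ vectors *balanced with parameter $V$* if it is distributed as $(W_k-\frac1K\sum_jW_j)_k$ with i.i.d. $W_k\sim\mathcal N(0,V)$. Such a family sums to zero, and each member has covariance $\frac{K-1}{K}V$. Parameters add when independent balanced families are added. By exchangeability, $(S_k-\bar S)_k$ is balanced with parameter $Q$ and is independent of $\bar S$.

**Theorem 3.** *The capacity with exchangeable states is*

$$C=\max\left\{\frac12\log\frac{\det(I+Q_0+H\Sigma_XH^T)}{\det(I+Q_0+H\Omega_XH^T)}+\frac1{2K}\log\det(I+H\Omega_XH^T)\right\}, \tag{25}$$

*where the maximum is over $0\preceq\Omega_X\preceq\Sigma_X$ with $\operatorname{tr}\Sigma_X\le P$.*

*Proof:* *Achievability.* Let $X=X_c+X_p$, where $X_c$ and $X_p$ are Gaussian with covariances $\Sigma_X-\Omega_X$ and $\Omega_X$, independent of each other and of $S$. Regard $HX_p+(S_k-\bar S)+Z_k$ as noise. It is independent of $(X_c,\bar S)$ and has covariance $I+Q_0+H\Omega_XH^T$ for every $k$.

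One dirty-paper auxiliary $U=X_c+F\bar S$ (see [1], [13]) therefore makes $I(U;Y_k)-I(U;S)$ equal to the first term of (25) for all $k$. Also, $I(X;Y_k|U,S)=\frac12\log\det(I+H\Omega_XH^T)$. Apply (2) with $\tau_k=1/K$.

*Optimality conditions.* Take any code, and let $\Sigma_X=\frac1n\sum_i\mathbb E[X_iX_i^T]$. Fix $\epsilon>0$ and put $\Sigma=H\Sigma_XH^T+\epsilon I$. Let $\Omega$ maximize
$$\log\det(I+\Omega)-K\log\det(I+Q_0+\Omega)\quad\text{over }0\preceq\Omega\preceq\Sigma .$$
The KKT conditions provide $\Lambda_1,\Lambda_2\succeq0$ with $\Lambda_1\Omega=0$ and $\Lambda_2(\Sigma-\Omega)=0$ such that

$$\Theta^{-1}:=(I+\Omega)^{-1}+\Lambda_1=K(I+Q_0+\Omega)^{-1}+\Lambda_2. \tag{26}$$

As in the channel enhancement of [14], put $N=(I+\Lambda_1)^{-1}\preceq I$. Since $\Lambda_1\Omega=0$, the first expression in (26) equals $(I+\Omega)^{-1}(I+\Lambda_1)$. Together with the second expression, this gives

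$$\Theta=N+\Omega,\qquad\Theta N^{-1}=I+\Omega,\qquad K\Theta\preceq I+Q_0+\Omega, \tag{27}$$

$$(\Sigma-\Omega)(K\Theta)^{-1}=(\Sigma-\Omega)(I+Q_0+\Omega)^{-1}. \tag{28}$$

*The genie.* Choose the noises as $Z_k=Z_0+Z_k'$. Here $Z_0\sim\mathcal N(0,N)$, and $(Z'_k)_k$ is an independent balanced family with parameter $\frac K{K-1}(I-N)$. Each $Z_k$ is then standard.

The family $(S_k-\bar S+Z_k')_k$ is balanced with parameter $V=\frac K{K-1}(I+Q_0-N)$. By (27), $V\succeq K\Theta$. Using independent randomness, we can therefore split it as

$$S_k-\bar S+Z'_k=J_k+B_k,$$

where $(J_k)_k$ and $(B_k)_k$ are independent balanced families with parameters $V-K\Theta$ and $K\Theta$. Each $J_k$ is a noisy version of the interference at receiver $k$.

The genie gives $\mathcal G=(\bar S^n,J_1^n,\dots,J_K^n)$ to every receiver. Receiver $k$ can then form

$$Y_k'=Y_k-\bar S-J_k=HX+B_k+Z_0 .$$

The variables $M$, $\mathcal G$ and $B^n=(B_k^n)_k$ are mutually independent, and $Z_0^n$ is independent of $(M,\mathcal G,B^n,X^n)$.

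*Converse.* Since $M$ is independent of $\mathcal G$,

$$\sum_kI(M;Y_k^n)\le\sum_kI(M;Y_k'^n|\mathcal G)\le\sum_kh(Y_k'^n)-h(Y_1'^n,\dots,Y_K'^n|M,\mathcal G). \tag{29}$$

The input may be correlated with each $B_k$. These correlations cancel on averaging over $k$, because $\sum_kB_k=0$. The average second-moment matrix of the $Y'_k$ is thus at most $\Sigma+(K-1)\Theta+N=\Sigma-\Omega+K\Theta$. By concavity of $\log\det$,

$$\sum_kh(Y_k'^n)\le\frac{nK}2\log\det\big(2\pi e(\Sigma-\Omega+K\Theta)\big). \tag{30}$$

For the joint entropy, apply an orthogonal transformation across the receivers whose last row is $(1,\dots,1)/\sqrt K$. The first $K-1$ outputs depend only on $B$ and are i.i.d. $\mathcal N(0,K\Theta)$. The last output is $\sqrt K(HX+Z_0)$. Conditioning it further on $X^n$ gives

$$h(Y_1'^n,\dots,Y_K'^n|M,\mathcal G)\ge\frac{n(K-1)}2\log\det(2\pi eK\Theta)+\frac n2\log\det(2\pi eKN). \tag{31}$$

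Combining (29)–(31) and then using (27) and (28), we obtain

$$\begin{aligned}\frac1{nK}\sum_kI(M;Y_k^n)&\le\frac12\log\det\big(I+(\Sigma-\Omega)(K\Theta)^{-1}\big)+\frac1{2K}\log\det(\Theta N^{-1})\\&=\frac12\log\frac{\det(I+Q_0+\Sigma)}{\det(I+Q_0+\Omega)}+\frac1{2K}\log\det(I+\Omega).\end{aligned}$$

Let $\epsilon\to0$ along a sequence on which $\Omega$ converges. The limit lies between $0$ and $H\Sigma_XH^T$, so it equals $H\Omega_XH^T$ for some $0\preceq\Omega_X\preceq\Sigma_X$. Fano's inequality completes the proof. ∎

**Remark 4.** Correlated noises and the rotation used for (31) appear in [3]. There, each output power is bounded separately, which allows the input to be positively correlated with all the states at once. The genie above leaves only interference that sums to zero, and so removes this loss.

### B. Closed-Form Capacity for Single Antennas

**Corollary 2.** *For scalar signals, $H=1$ and exchangeable states,*

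$$C=\begin{cases}\dfrac12\log\Big(1+\dfrac{P}{1+Q_0}\Big),&Q\le K,\\[3mm]\dfrac12\log\dfrac{1+P+Q_0}{Q}+\dfrac1{2K}\log\dfrac QK,&K\le Q\le K(1+P),\\[3mm]\dfrac1{2K}\log(1+P),&Q\ge K(1+P).\end{cases} \tag{32}$$

*Proof:* In (25), $\Sigma_X=P$ is optimal. The derivative with respect to $\Omega_X$ has the sign of $Q/K-1-\Omega_X$. The maximizer is therefore the point of $[0,P]$ nearest to $Q/K-1$. ∎

For $K=2$ and independent states of variance $Q$, (32) is the achievable rate of [3]. Time sharing, known from [3] to be optimal as $Q\to\infty$, is optimal exactly when $Q\ge K(1+P)$.

**Remark 5.** Take $K=2$ and $S_2=-S_1$, with $\operatorname{Var}(S_1)\le1$. Then (32) is the rate of treating the interference as noise. Knowledge of an interference that is no stronger than the noise is thus of no use if its sign is unknown.

## V. Conclusion

We have determined the capacity of the Gaussian carbon-copy channel for two receivers with any state covariance, and for $K$ multiple-antenna receivers with exchangeable states. Both converses use a noisy version of the interference as a genie. The two-receiver converse also exchanges arbitrary interference for Gaussian noise in both directions, along a chain whose intermediate terms cancel.

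Two cases remain open. One is that of unequal noise levels, where the weight condition in Theorem 1 need not hold. The other is that of three or more receivers with a general state covariance, which would call for an analogue of Theorem 1 with more marginals on the left side.

## Appendix A: Proof of Proposition 1

Write $X=\mathbb E[X|U,S]+X_p$, where $X_p$ is independent of $(U,S)$. Given $U$, the channel to receiver $k$ is a dirty-paper channel with Gaussian input $X_p$ and interference linear in $S$. By Costa's identity [1] and its vector form [13], there is $V_k=X_p+F_kS$ such that

$$I(V_k;Y_k|U)-I(V_k;S|U)=I(X;Y_k|U,S). \tag{33}$$

Note that $X$ is a function of $(U,V_k,S)$.

Split the block into $K$ segments of relative lengths $\tau_k$. For each message, draw $e^{n(I(U;S)+\epsilon)}$ words $U^n$. For each such word and each $k$, draw $e^{n\tau_k(I(V_k;S|U)+\epsilon)}$ words $V_k$ on segment $k$, conditionally on $U^n$.

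The encoder picks a word $U^n$ of its message that is jointly typical with $S^n$ on every segment. On segment $k$ it then picks a word $V_k$ jointly typical with both, and sends the corresponding input. Both steps succeed with probability tending to one, by the covering lemma.

Receiver $k$ looks for the unique message having a pair $(U^n,V_k)$ jointly typical with its output. A pair belonging to a wrong message passes this test with probability at most $e^{-n(I(U;Y_k)+\tau_kI(V_k;Y_k|U)-\epsilon)}$. The union bound and (33) give (2). The passage to Gaussian alphabets with a power constraint is the usual discretization [15, Chs. 3 and 7]. ∎

## Appendix B: Proof of Lemma 1

The proof uses Föllmer's interpolation (see [16]) to switch the interference on while Gaussian noise is switched off. Running two processes in opposite directions was suggested by [17].

Put $\kappa=x^2-v$. The case $\kappa=0$ is trivial, and the case $x=0$ is data processing. Assume that neither holds. For $t\in[0,1]$, let

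$$B_t=\sqrt t\,B+\sqrt{1-t}\,G',\qquad Y_t=A+x\sqrt t\,B_t+\sqrt{(1-t)v}\,G .$$

Then $Y_0=A+\sqrt v\,G$ and $Y_1=A+xB$. Moreover, $Y_t$ equals $A+xtB$ plus independent white Gaussian noise of variance
$$\sigma_t^2=(1-t)(v+x^2t).$$
This variance is positive on $(0,1)$ and has derivative $\kappa-2x^2t$.

*The drift.* Define
$$u_t=\mathbb E\Big[B-\sqrt{t/(1-t)}\;G'\ \Big|\ A,B_t\Big].$$
The score of $B_t$ given $A$ is $-\mathbb E[G'|A,B_t]/\sqrt{1-t}$. Adding $B_t$ shows that the score relative to the standard Gaussian law is $\sqrt t\,u_t$. The integrated de Bruijn identity [18] therefore reads

$$D(B|A)=\frac12\int_0^1\mathbb E|u_t|^2\,dt. \tag{34}$$

*The derivative.* Let $p_t$ be the density of $Y_t$. Gaussian integration by parts gives $\mathbb E[G'|Y_t]=-x\sqrt{t(1-t)}\,\nabla\log p_t(Y_t)$. The block $Y_t$ is a function of $(A,B_t)$ and the independent block $G$. Hence

$$\mathbb E[u_t|Y_t]=\mathbb E[B|Y_t]+xt\,\nabla\log p_t(Y_t).$$

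Differentiating the Gaussian mixture $p_t$, we get

$$\partial_tp_t=\frac{\kappa-2x^2t}2\Delta p_t-x\,\nabla\!\cdot\!\big(p_t\,\mathbb E[B|Y_t]\big)=\frac\kappa2\Delta p_t-x\,\nabla\!\cdot\!\big(p_t\,\mathbb E[u_t|Y_t]\big).$$

The reference density $q_t$ of $Y_t$ is Gaussian with variance $|\nu|^2+v+\kappa t$. Thus $\partial_tq_t=\frac\kappa2\Delta q_t$. With $s_t=\nabla\log(p_t/q_t)(Y_t)$, integration by parts gives

$$\frac d{dt}D(Y_t)=-\frac\kappa2\,\mathbb E|s_t|^2+x\,\mathbb E[s_t\cdot u_t]. \tag{35}$$

As in de Bruijn's identity, this differentiation is justified on $(0,1)$ because $Y_t$ has finite second moments and a nondegenerate independent Gaussian component. Multiplying (35) by $\kappa$ and completing the square gives

$$\kappa\,\frac d{dt}D(Y_t)\le\frac{x^2}2\,\mathbb E|u_t|^2 .$$

By (34), for $0<\delta<1/2$,

$$\kappa\big[D(Y_{1-\delta})-D(Y_\delta)\big]\le x^2D(B|A). \tag{36}$$

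*The endpoints.* Let $\delta\to0$. For the term of (36) with a positive coefficient, lower semicontinuity of relative entropy suffices.

The other term is near the endpoint $Y_*=Y_0$ if $\kappa>0$, and near $Y_*=Y_1$ if $\kappa<0$. Under both laws, its argument is distributed as
$$Y_*\pm x\delta B+\sqrt{\rho_\delta}\,G'',$$
with $\rho_\delta=\sigma_\delta^2-v$ in the first case and $\rho_\delta=\sigma_{1-\delta}^2$ in the second. In both cases $\rho_\delta/\delta$ has a positive limit.

Let $B'$ be drawn from the reference conditional law of $B$ given $Y_*$. By the chain rule and convexity, the term in question is at most

$$D(Y_*)+\frac{x^2\delta^2}{2\rho_\delta}\,\mathbb E|B-B'|^2=D(Y_*)+O(\delta).$$

Hence (36) yields (4). ∎

## Appendix C: Proof of Corollary 1

We use the maximizer and the multipliers from the proof of Theorem 2. Under the covariance $\Gamma$, write $Y_k=L_k+W$, where $L_k$ is linear in $S$ and $W$ is independent of $S$. The variance of $W$ is $s=e^{2r_0}$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote covariance and standard deviation under $\Gamma$. Since $\Gamma\preceq\Sigma$,
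$$\Delta^2:=\|L_1-L_2\|^2\le\operatorname{Var}(S_1-S_2)\le1 .$$

*The second layer is absent.* Suppose that $r_0>0$. Then $\eta=0$. The first two terms of (15) cannot both be active, since the third would then be smaller. After relabeling, $\pi_2=0$ and $\theta=w_1$.

If $w_2=0$, then (23) bounds the capacity of receiver 1 alone. Thus $r_0+r_1\ge\frac12\log(1+P)\ge r_0+r_2$, where the last step is Proposition 1 for receiver 2 alone. The third term of (15) is then smaller than the first, which contradicts $\pi_1=1$. Hence $w_2>0$.

Evaluating (19) at $y_1$ now gives $(y_1\cdot y_2)^2\le|\Pi y_1|^2$, that is,
$$(s+\langle L_1,L_2\rangle)^2\le\|L_1\|^2(s+\|L_2\|^2).$$
Rearranging,

$$s^2+s\big(\|L_2\|^2-\Delta^2\big)\le\|L_1\|^2\|L_2\|^2-\langle L_1,L_2\rangle^2\le\Delta^2\|L_2\|^2 .$$

Thus $(s-\Delta^2)(s+\|L_2\|^2)\le0$, which contradicts $s>1\ge\Delta^2$. Hence $r_0=0$, $s=1$ and $C=\min(r_1,r_2)$.

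*The common layer is scalar.* Since $C>0$, we have $\Sigma\ne\Gamma$. By (17), $\tilde\Lambda$ has a null vector $m\neq0$. Write
$$\tilde\Lambda=\Big(I-\sum_kw_ky_ky_k^T\Big)+(\theta-1)(I-\Pi).$$
If $\theta>1$, then $m$ is parallel to some $y_k$ and lies in the range of $\Pi$. This is impossible because $s>0$. Hence $\theta\le1$.

Let $T=\Pi+\theta^{-1}(I-\Pi)$, the inverse of $\theta I+(1-\theta)\Pi$. With $z_k=y_k\cdot m$, we have

$$m=T\sum_kw_kz_ky_k,\qquad z_j=\sum_k(y_j^TTy_k)\,w_kz_k. \tag{37}$$

The number $y_1^TTy_2$ is a positive multiple of $\theta^{-1}+\langle L_1,L_2\rangle\ge1-\Delta^2/4>0$. So all four numbers $y_j^TTy_k$ are positive. By (19), the eigenvalues of the $2\times2$ matrix in (37) are at most $1$. The Perron–Frobenius theorem then shows that $z$ is unique up to scale and has entries of the same sign. If some $w_k=0$, this follows directly from (37).

The kernel of $\tilde\Lambda$ is therefore a line. By (17), $\Sigma-\Gamma=ff^T$ for a vector $f$ with $g_1\cdot f>0$ and $g_2\cdot f>0$. The auxiliary $U$ in the proof of Theorem 2 is thus equivalent to a scalar that is positively correlated with both outputs. This proves (24).

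*Additional receivers.* By the triangle inequality, the correlation coefficient of $U$ with $\tau Y_1+(1-\tau)Y_2$, $\tau\in[0,1]$, is at least the smaller of its correlation coefficients with $Y_1$ and $Y_2$. Proposition 1 therefore gives the same rate after such receivers are added. Adding receivers cannot increase the capacity. ∎
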